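# Particle filter collapse by resampling one coordinate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bengtsson, Bickel and Li proved that, in one update of a particle filter with $n$ particles in dimension $d$, the largest weight tends to one if $\log n=o(d^{2\eta})$ for some $\eta<1/6$. Their proof and its later refinement rest on Cramér-type moderate deviation theorems. We give a short, self-contained proof that uses no normal approximation: we resample one coordinate of one particle and record only the sign of the change. The proof needs no moment assumptions and gives $E(1-w_{\max})\le C\sqrt{(\log n)/d}$. Collapse therefore holds throughout the range $\log n=o(d)$, which is best possible. The same argument handles the multivariate Cauchy likelihood, which the original paper treated heuristically.

## 1. Introduction

A hidden state $X_0$ generates an observation $Y$. The particles $X_1,\dots,X_n$, with $n\ge2$, are independent copies of $X_0$, independent of $Y$. Put
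$$
L_i=\log p(Y\mid X_i),\qquad w_i=\frac{e^{L_i}}{\sum_k e^{L_k}},\qquad w_{\max}=\max_i w_i,\qquad T=\frac1{w_{\max}}-1 .
$$
*Collapse* means that $w_{\max}\to1$ in probability. There are two main models.

**Product model.** The pairs $(X_{0j},Y_j)$, $1\le j\le d$, are i.i.d. with a fixed law, and $Y_j$ has conditional density $\ell(y\mid x)$ given $X_{0j}=x$. Thus
$$
L_i=\sum_{j\le d}\log\ell(Y_j\mid X_{ij}).
$$
We assume only that $0<\ell(Y_1\mid X_{11})<\infty$ almost surely and that $Y_1$ is not independent of $X_{01}$. Each coordinate may itself be a vector, so i.i.d. blocks are included. Put $d_*=d$.

**Gaussian model.** Here $Y=HX_0+\varepsilon$, where $X_0$ and $\varepsilon$ are independent Gaussian vectors with covariances $\Sigma_X$ and $\Sigma_\varepsilon>0$. Let $\lambda_1^2,\dots,\lambda_{d'}^2$, with $\lambda_j>0$, be the nonzero eigenvalues of $\Sigma_\varepsilon^{-1/2}H\Sigma_XH^{\mathsf T}\Sigma_\varepsilon^{-1/2}$. Centre, whiten and rotate $Y$. Then, up to a term not depending on $i$,
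$$
L_i=-\tfrac12\sum_{j\le d'}(Y_j-\lambda_jZ_{ij})^2,
$$
where the variables $Z_{ij}\sim N(0,1)$ and $Y_j\sim N(0,1+\lambda_j^2)$ are all independent. Put $d_*=\sum_j\min(1,\lambda_j^2)$.

### Previous results

The main theorem of Bengtsson, Bickel and Li [2, Propositions 3.2 and 3.3] gives collapse in two cases, for any $0<\eta<1/6$.

* **Gaussian case.** The assumptions are $\delta<\lambda_j\le1/\delta$, convergence of a normalized variance, and $\log n=o(d'^{\,2\eta})$.
* **I.i.d. kernels.** This is the product model with $Y_j=X_{0j}+\varepsilon_j$, where $X_{0j}$ has a density and the independent noise has density $f$. The assumptions are $Ef^t(Y_1-X_{11})<\infty$ for all small $|t|$, and $\log n=o(d^{2\eta})$.

Their proof uses a moderate deviation theorem of Saulis and Statulevičius, bounds on Lyapunov quotients of all orders, the Gumbel limit law, and Gaussian tail integrals.

The strongest later result I know is due to Bickel, Li and Bengtsson [3]. In the Gaussian model with bounded $\lambda_j$, they prove collapse when $\log n\,\log d'=o(\sum_j\lambda_j^2)$, and they find the exact asymptotics of $ET$. Their proof also needs a local limit theorem for densities and term-by-term estimates of the Cramér series. The survey [1] refers to that calculation, and the related treatments [6, 10] also use normal approximation.

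Chatterjee and Diaconis [4] determine the sample size needed for accurate importance sampling. That is a different question, since inaccuracy does not imply $w_{\max}\to1$.

### What is new

**Theorem 1.** *In both models, for all $n\ge 2$,*
$$
E(1-w_{\max})\le C\sqrt{\frac{\log n}{d_*}} .
$$
*In the Gaussian model $C$ is absolute. In the product model it depends only on the law of one coordinate pair. In particular, collapse occurs whenever $\log n=o(d_*)$.*

This contains both cases of [2]. In the first, $d_*\ge\min(1,\delta^2)\,d'$. In the second, the moment condition forces $0<f(Y_1-X_{11})<\infty$ almost surely. Also $Y_1$ is not independent of $X_{01}$, because distinct translates of a probability law are distinct. Theorem 1 further removes the factor $\log d'$ from the collapse condition of [3].

**The whole proof is in Sections 2 and 3.** It uses only the inequalities of Jensen and Chebyshev and the bound $\cosh x\le e^{x^2/2}$.

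Section 4 contains complements that the proof does not need:

* the conclusion $ET\to0$, which covers the conditional-expectation form of the theorem in [2];
* the multivariate Cauchy case;
* optimality of the range $\log n=o(d)$;
* a short proof of the auxiliary Lemma 3.1 of [2].

We recover the order of $ET$ found in [3], but not its exact constant.

### Origin of the ideas

When the $L_i$ are sums of standard Gaussians $\xi_{ij}$, integration by parts gives $E[\xi_{ij}w_i]=E[w_i(1-w_i)]$. In spin glass theory this is a standard way to show that overlaps are near one at low temperature; see, for example, [5].

We replace the Gaussian by a random sign, following a device from the analysis of Boolean functions. The total influence of a monotone function is its correlation with a sum of signs, and a sub-Gaussian estimate bounds that correlation. See the level-1 inequality in [8], and especially Kane's bound for intersections of halfspaces [7]. To my knowledge, Lemma 2 below and its application to particle filters are new.

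## 2. The resampling inequality

For a real random variable $\xi$, define
$$
\kappa(\xi)=\inf_{x\in\mathbb R}E\big(1-e^{-|\xi-x|}\big)\in[0,1].
$$
Suppose $a<b$ and the events $\{\xi\le a\}$ and $\{\xi\ge b\}$ both have probability at least $p$. Then
$$
P\big(|\xi-x|\ge\tfrac12(b-a)\big)\ge p\quad\text{for every }x. \tag{1}
$$
Hence $\kappa(\xi)>0$ unless $\xi$ is almost surely constant.

**Lemma 2.** *Let $L_i=\sum_{j\le d}\xi_{ij}$ for $1\le i\le n$, where the $\xi_{ij}$ are independent real random variables whose law depends only on $j$. Put $\kappa_j=\kappa(\xi_{1j})$ and $D=\sum_j\kappa_j^2$. If $D>0$, then*
$$
E(1-w_{\max})\le\sqrt{\frac{8\log n}{D}} .
$$

*Proof.* Let $(\xi'_{ij})$ be an independent copy of the array, and put $s_{ij}=\operatorname{sgn}(\xi_{ij}-\xi'_{ij})\in\{-1,0,1\}$. These signs are independent and symmetric.

*Step 1: each sign is correlated with its weight.* Fix $i,j$ and write $w=w_i$. Replacing $\xi_{ij}$ by $\xi'_{ij}$ adds $\Delta=\xi'_{ij}-\xi_{ij}$ to $L_i$. It therefore turns $w$ into $w'=we^\Delta/(1-w+we^\Delta)$. The denominator is at most $\max(1,e^\Delta)$, so
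$$
|w-w'|=\frac{w(1-w)\,|e^\Delta-1|}{1-w+we^\Delta}\ \ge\ w(1-w)\big(1-e^{-|\Delta|}\big). \tag{2}
$$
Swapping $\xi_{ij}$ and $\xi'_{ij}$ preserves the joint law, negates $s_{ij}$, and swaps $w$ with $w'$. Moreover $w-w'$ has sign $s_{ij}$. Therefore
$$
2E[s_{ij}w_i]=E[s_{ij}(w-w')]=E|w-w'|\ \ge\ \kappa_j\,E[w_i(1-w_i)]. \tag{3}
$$
For the last inequality, integrate (2) over $\xi'_{ij}$ first.

*Step 2: the total correlation is small.* Put $R_i=\sum_j\kappa_js_{ij}$. Then $Ee^{tR_i}\le\prod_j\cosh(t\kappa_j)\le e^{t^2D/2}$. Since $0\le w_i\le1$ and $E\sum_iw_i=1$, Jensen's inequality gives
$$
\exp\Big(t\,E\sum_iw_iR_i\Big)\le E\sum_iw_ie^{tR_i}\le ne^{t^2D/2}.
$$
Taking $t=\sqrt{2(\log n)/D}$ yields
$$
E\sum_iw_iR_i\le\sqrt{2D\log n}. \tag{4}
$$

Multiply (3) by $\kappa_j$, sum over $i$ and $j$, and apply (4):
$$
D\;E\sum_iw_i(1-w_i)\le2\sqrt{2D\log n}.
$$
Since $\sum_iw_i(1-w_i)\ge1-w_{\max}$, the lemma follows. ∎

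## 3. Proof of Theorem 1

In both models Lemma 2 applies conditionally on $Y$, and $\kappa_j$ is a function of $Y_j$. This function is measurable because the infimum defining $\kappa$ may be taken over rational $x$.

Thus $D$ is a sum of independent $[0,1]$-valued variables. With $m=ED$ we have $\operatorname{Var}D\le m$, so $P(D<m/2)\le4/m$ by Chebyshev's inequality. Hence
$$
E(1-w_{\max})\le4\sqrt{\frac{\log n}{m}}+\min\Big(1,\frac4m\Big)\le7\sqrt{\frac{\log n}{m}} .
$$
It remains to show that $m\ge c\,d_*$ for a constant $c>0$.

*Product model.* Here $m=d\,E\kappa_1^2$. Suppose $\kappa_1=0$ almost surely. Then, for almost every $y$, the variable $\ell(y\mid X_{11})$ is almost surely equal to its mean, which is the marginal density of $Y_1$ at $y$. (Where that density vanishes, this is automatic.) This makes $Y_1$ independent of $X_{01}$, contrary to assumption. So $E\kappa_1^2>0$.

*Gaussian model.* Let $Z\sim N(0,1)$ and $p_0=P(Z\ge2)$. The variable $\frac12(y-\lambda Z)^2$ has the same law as $h(Z)=\frac12(|y|+\lambda Z)^2$. We have $h(Z)\le h(1)$ when $0\le Z\le1$, and $h(Z)\ge h(2)$ when $Z\ge2$. Both events have probability at least $p_0$, and $h(2)-h(1)\ge\lambda|y|$. By (1),
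$$
P\Big(\big|\tfrac12(y-\lambda Z)^2-x\big|\ge\tfrac12\lambda|y|\Big)\ge p_0\quad\text{for every }x. \tag{5}
$$
So whenever $|Y_j|\ge1$,
$$
\kappa_j\ge p_0\big(1-e^{-\lambda_j/2}\big)\ge\tfrac14p_0\min(1,\lambda_j).
$$
Since $P(|Y_j|\ge1)\ge P(|Z|\ge1)>1/4$, we get $m\ge p_0^2\,d_*/64$. ∎

## 4. Complements

### 4.1. The mean of $T$

The conclusion of [2, Proposition 3.3] is phrased as convergence to zero, in probability, of a conditional expectation of $T$. The following result implies this for every choice of conditioning.

**Proposition 3.** *In the setting of Lemma 2, if $\gamma:=\sqrt{8(\log n)/D}\le1/8$, then $ET\le8\gamma$. In both models, if $\log n=o(d_*)$, then $ET=O\big(\sqrt{(\log n)/d_*}\big)$.*

*Proof.* We repeat the proof of Lemma 2 with
$$
u_i=\frac{e^{L_i}}{e^{L_i}+\max_{k\ne i}e^{L_k}}
$$
in place of $w_i$. Rank the particles so that $L_{[1]}\ge\dots\ge L_{[n]}$, and put $t_k=e^{L_{[k]}-L_{[1]}}\le1$. Then $T=\sum_{k\ge2}t_k$. Also $u_{[k]}=t_k/(1+t_k)$ for $k\ge2$, and $u_{[1]}=1-u_{[2]}$. Consequently
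$$
\sum_iu_i(1-u_i)\ge T/4,\qquad 1\le\sum_iu_i\le1+T.
$$

Step 1 used only that $w_i=e^{L_i}/(e^{L_i}+B)$, with $B>0$ determined by the other particles. So (3) holds for $u_i$. Step 2 applies to $u_i/a$, where $a=E\sum_iu_i\ge1$. Together they give
$$
\tfrac14ET\le\gamma a\le\gamma(1+ET).
$$
As $ET\le n$ is finite and $\gamma\le1/8$, we obtain $ET\le8\gamma$.

In the two models, the inequality $e^{-x}\le1-(1-e^{-1})x$ on $[0,1]$ gives $Ee^{-D}\le e^{-(1-1/e)m}$. Hence $P(D<m/2)\le e^{-m/8}$. Using $T\le n$ on this event, we find
$$
ET\le32\sqrt{(\log n)/m}+ne^{-m/8}\qquad\text{whenever }\log n\le m/1024 .
$$
The last term is at most $e^{-m/9}$, and $m\ge c\,d_*$. ∎

**The normalization printed in [2].** Read literally, Proposition 3.3 of [2] concerns $\tilde T$, the quantity $T$ for the rescaled array $-\beta\xi_{ij}$. Here
$$
\xi_{ij}=\log f(Y_j-X_{ij}),\qquad v_j=\operatorname{Var}(\xi_{1j}\mid Y_j),\qquad \beta=\Big(\frac{d\,Ev_1}{\sum_jv_j}\Big)^{1/2},
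$$
and $Ev_1>0$ by Section 3. This version also follows.

The hypotheses there give $\log n=o(d^{1/3})$ and $E\cosh(t\xi_{11})<\infty$ for some $t>0$. Since $x\mapsto\cosh(t\sqrt x)$ is increasing and convex, $E\cosh(t\sqrt{v_1})\le E\cosh(t\xi_{11})$. So, outside an event of probability $O(de^{-td^{1/3}})+e^{-m/8}=o(1/n)$, we have $\max_jv_j\le d^{2/3}$ and $D\ge m/2$. The first of these bounds gives $\beta^2\ge d^{-2/3}Ev_1$.

By concavity, $\kappa(-\beta\xi)\ge\min(1,\beta)\kappa(\xi)$. Off the exceptional event, the value of $D$ for the rescaled array is therefore at least a constant times $d^{1/3}$. Proposition 3, applied given $Y$, and the bound $\tilde T\le n$ now give $E\tilde T\to0$.

### 4.2. The multivariate Cauchy likelihood

Let $X_0\sim N(0,I_d)$ and $Y=X_0+W/|W_0|$, where $(W_0,W)\sim N(0,I_{d+1})$ is independent of $X_0,\dots,X_n$. Up to a constant,
$$
L_i=-\tfrac{d+1}2\log\big(1+\|Y-X_i\|^2\big).
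$$
A heuristic calculation in [2] predicts collapse at rate $r\log(1/r)$, where $r=\sqrt{(\log n)/d}$. We prove that this rate is an upper bound.

**Proposition 4.** *If $r\to0$, then $E(1-w_{\max})=O(r\log(1/r))$.*

*Proof.* Put $\rho=(1+W_0^{-2})^{1/2}\ge1$. Given $\rho$, we have $Y\sim N(0,\rho^2I_d)$ and $Y-X_i\sim N(0,(1+\rho^2)I_d)$. Let
$$
A=\{\|Y-X_i\|^2\le8\rho^2d\text{ for all }1\le i\le n\},\qquad J=\{j:|Y_j|\ge\rho\}.
$$
Since $Ee^{\chi_d^2/4}=2^{d/2}$, we have $P(A^c)\le nP(\chi^2_d>4d)\le ne^{-d/2}$. Chebyshev's inequality gives $P(|J|<d/4)=O(1/d)$.

Condition on $(Y,\rho)$, with $|J|\ge d/4$. Put $q_{ij}=(Y_j-X_{ij})^2$, take an independent copy $(q'_{ij})$, and set $s_{ij}=\operatorname{sgn}(q'_{ij}-q_{ij})$. Let $\Delta$ be the change in $L_i$ when $q_{ij}$ is replaced by $q'_{ij}$. Because $L_i$ is decreasing in $q_{ij}$, inequality (2) and the two equalities in (3) still hold.

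Let $j\in J$. By (5), with probability at least $p_0$ over $q'_{ij}$ we have $|q'_{ij}-q_{ij}|\ge\rho$. On $A$, this implies
$$
|\Delta|\ge\frac{d+1}2\log\Big(1+\frac{\rho}{1+8\rho^2d}\Big)\ge\frac{d+1}{2}\cdot\frac{\rho}{1+8\rho^2d+\rho}\ge\frac1{16\rho}.
$$
So (3) becomes
$$
2E[s_{ij}w_i\mid Y,\rho]\ge\frac{p_0}{32\rho}\,E[1_A\,w_i(1-w_i)\mid Y,\rho].
$$
Step 2, with $R_i=\sum_{j\in J}s_{ij}$, now gives
$$
E[1_A(1-w_{\max})\mid Y,\rho]\le\frac{32\rho}{p_0}\sqrt{\frac{8\log n}{|J|}}\le C\rho r.
$$
Therefore
$$
E(1-w_{\max})\le E\min(1,C\rho r)+ne^{-d/2}+O(1/d).
$$
Since $\rho\le1+1/|W_0|$ and $W_0$ has a bounded density, the first term is $O(r\log(1/r))$. The other two are $O(r)$. ∎

### 4.3. The range $\log n=o(d)$ is optimal

Here only, we use an outside theorem, due to Prékopa [9]. It says that a Gaussian measure $\nu$ satisfies
$$
\nu(tK+(1-t)K')\ge\nu(K)^t\nu(K')^{1-t}
$$
for convex sets $K,K'$ and $0<t<1$. It follows that a convex function of a Gaussian vector has a log-concave distribution function.

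**Proposition 5.** *In the Gaussian model with $\delta\le\lambda_j\le1/\delta$ and $d'\to\infty$, collapse occurs if and only if $\log n=o(d')$.*

*Proof.* Sufficiency is Theorem 1. For necessity, pass to a subsequence along which $n\ge3$ and $\log n\ge c\,d'$ for some $c>0$.

Let $Q_i=\frac12\sum_j(Y_j-\lambda_jZ_{ij})^2$, and let $F$ be its distribution function given $Y$. This function is continuous and log-concave. Put $M=4EQ_1=O(d')$. Two applications of Markov's inequality show that $F(M)\ge1/2$ with probability at least $1/2$. Fix such a $Y$.

Choose $a\in(0,M)$ with $F(a)=1/n$. By concavity, with $\log0=-\infty$,
$$
\log F(a)-\log F(a-1)\ge\frac{\log F(M)-\log F(a)}{M-a}\ge\theta:=\frac{\log(n/2)}M ,
$$
and $\theta$ is bounded away from zero. Consider the event that two of the $Q_i$ lie in $(a-1,a]$ and all the others exceed $a$. Its probability is at least
$$
\binom n2\Big(\frac{1-e^{-\theta}}n\Big)^2\Big(1-\frac1n\Big)^{n-2}\ge\frac{(1-e^{-\theta})^2}{2e}.
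$$
On this event $w_{\max}\le1/(1+e^{-1})$. So collapse fails. ∎

The abstract of [2] says that collapse occurs in a special case unless the ensemble grows "super-exponentially". By Proposition 5, this must be read as in Section 3.1 of that paper, which announces collapse for $\log n=o(d')$ without giving the proof. Theorem 1 proves that statement.

### 4.4. The auxiliary lemma of [2]

Our proof bypasses Lemma 3.1 of [2]. That lemma concerns variables that need not be sums, so we include a direct proof for completeness.

**Proposition 6.** *Fix $\sigma>0$ and $0<\eta<1/6$. Let $S_1,\dots,S_n$ be i.i.d. with distribution function $G=G_d$, and let $S_{(1)}\le\dots\le S_{(n)}$ be their order statistics. Suppose that $G/\Phi\to1$ uniformly on $[-d^\eta,d^\eta]$, where $\Phi$ is the standard normal distribution function, and that $\log n=o(d^{2\eta})$. Then*
$$
T=\sum_{k\ge2}e^{-\sigma\sqrt d\,(S_{(k)}-S_{(1)})}
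$$
*satisfies $E(T\mid S_{(1)})\to0$ in probability.*

*Proof.* Put $a=d^\eta$, $h=a^2/(\sigma\sqrt d)$ and $A=\{|S_{(1)}|\le a/2\}$. Since $\Phi(-a/2)\le e^{-a^2/8}$,
$$
P(A^c)\le nG(-a/2)+1-G(a/2)\to0.
$$
We have $ah\to0$, and $(\log\Phi)'(s)=O(1+|s|)$ by Mills' ratio. So there are numbers $\alpha\to0$ such that $G(s+h)\le(1+\alpha)G(s-h)$ for all $|s|\le a/2$.

Write $S_i=G^{-1}(U_i)$ with independent uniform $U_i$, so that $S_i\le s$ if and only if $U_i\le G(s)$. On $A$, the inequality $S_{(k)}\le S_{(1)}+h$ implies
$$
U_{(k)}\le G(S_{(1)}+h)\le(1+\alpha)G(S_{(1)}-h)\le(1+\alpha)U_{(1)}.
$$
The expected number of $k\ge2$ with $U_{(k)}\le(1+\alpha)U_{(1)}$ is at most
$$
n(n-1)\int_0^1\alpha u(1-u)^{n-2}\,du=\alpha.
$$
Each such $k$ contributes at most $1$ to $T$. On $A$, every other $k$ contributes at most $e^{-a^2}$. Hence $E[T1_A]\le\alpha+ne^{-a^2}\to0$. Since $A$ is determined by $S_{(1)}$ and $P(A)\to1$, the claim follows. ∎
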